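# A counting proof of Zheng's classification of linear simplicial trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that the facet ideal of a simplicial tree has a linear resolution if and only if the tree has the intersection property. We prove this in half a page by counting vertices. The proof uses no structure theory of trees and no splitting of Betti numbers, and it works under a weaker hypothesis. An independent section gives short proofs of Zheng's other principal results, on Koszul homology, regularity and alternating sums of Betti numbers.

## 1. The theorem and its earlier proofs

We identify a simplicial complex $\Delta$ with its set of facets, a finite family of nonempty, pairwise incomparable sets. The vertices are variables of a polynomial ring $R$ over an arbitrary field $K$. Write $x_A=\prod_{v\in A}v$. The *facet ideal* is $I=I(\Delta)=(x_F:F\in\Delta)$.

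A facet $F$ is a *leaf* if it is the only facet, or if some other facet $G$, called a *joint*, contains $F\cap H$ for every facet $H\ne F$. Following Faridi [F1], $\Delta$ is a *forest* if every nonempty subfamily has a leaf. A *tree* is a connected forest.

For facets $F,G$, write $F\to G$ if $|G\setminus F|=1$. A *chain of length* $\ell$ (Zheng's "proper chain") is a sequence $H_0\to\cdots\to H_\ell$. If $\Delta$ is *pure*, meaning that all facets have the same size, then $\to$ is symmetric.

Each step of a chain brings in one vertex, so a chain from $F$ to $G$ has length at least $|G\setminus F|$. The complex has the *intersection property* if it is pure and any two facets $F,G$ are joined by a chain of length exactly $|G\setminus F|$. Remark 1 below checks that this agrees with Zheng's wording.

**Zheng's theorem** [Z, Theorem 3.17]. *The facet ideal of a tree has a linear resolution if and only if the tree has the intersection property.*

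A leaf has a *free vertex*, one lying in no other facet: take any of its vertices outside a joint. Removing leaves one at a time and reversing the order shows that every forest satisfies the following condition.

> $(*)$ The facets can be ordered $F_1,\dots,F_m$ so that each has a *new vertex*, one lying in no earlier facet.

This is all we need to know about trees. Given such an order, put
$$I_k=(x_{F_1},\dots,x_{F_k}),\qquad L_k=I_{k-1}:x_{F_k}=(x_{F_j\setminus F_k}:j<k),$$
with $I_0=L_1=0$.

**Theorem 1.** *Let $\Delta$ be ordered as in $(*)$, with all facets of size $d$. The following are equivalent.*

- (a) *$I$ has a linear resolution.*
- (b) *The first syzygies of $I$ are generated by linear ones.*
- (c) *$\Delta$ has the intersection property.*
- (d) *Every $L_k$ is generated by variables.*

A linear resolution forces purity, and so does the intersection property. Hence Theorem 1 contains Zheng's theorem in full, along with her equivalence between linear resolution and linear quotients [Z, Proposition 3.9].

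### Earlier work

Zheng's proof rests on fifteen preliminary results. Six concern links, leaves and chains (1.6, 1.10, 1.12, 1.13, 1.15, 1.17). Four concern the splitting of Koszul homology (2.1–2.3, 2.5). Five concern linear trees (3.9, 3.11–3.13, 3.16).

There are several later developments.

- Hà and Van Tuyl [HV2, §7] prove an analogue for triangulated, properly-connected hypergraphs. "Properly-connected" already assumes the required chain for every pair of intersecting facets.
- Kumar and Kumar [KK, Theorem 2.4] add condition (b) and extend the theorem to powers, using Zheng's results as input.
- Amalore Nambi, Navarra, Qureshi and Veer [ANQV] show that linear resolution, linear syzygies and linear quotients are equivalent for squarefree powers of pure forests. They use the existence of good leaves, and their Lemma 4.1 on chains uses Zheng's structure theory.
- Namiq [N] proves related equivalences for componentwise linearity of arbitrary forests and their powers.

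### What is new

The contribution is the proof of Theorem 1, which needs only $(*)$. Two observations replace the structure theory, the splitting theorem and the induction on trees:

1. The set $F\cup G$ contains at most $|G\setminus F|+1$ facets, so it has no room for a chain that is too long.
2. A facet contained in $F\cup G$ cannot come after both $F$ and $G$.

The two algebraic steps are standard, and we prove them too. Linear syzygies give a chain inside $F\cup G$ [BHZ, Corollary 2.2], and linear quotients give a linear resolution [HT]. The vertex count behind the first observation appears, for another purpose, in the proof of [ANQV, Proposition 3.4].

## 2. Proof of Theorem 1

**(a) ⇒ (b)** holds by definition.

**(b) ⇒ (c).** Let $\varepsilon_H$ be the free generator mapping to $x_H$. As for any monomial ideal, the linear syzygies are spanned by binomials. Here these are $x_{H'\setminus H}\,\varepsilon_H-x_{H\setminus H'}\,\varepsilon_{H'}$ with $H\to H'$.

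Fix facets $F,G$. Put $W=F\cup G$, and put $b_H=x_{W\setminus H}\,\varepsilon_H$ for each facet $H\subseteq W$. By (b), read in multidegree $W$, the syzygy $b_F-b_G$ is a $K$-linear combination of differences $b_H-b_{H'}$ with $H,H'\subseteq W$ and $H\to H'$. In each such difference, the coefficients of the facets reachable from $F$ by chains inside $W$ sum to zero. The same must hold for $b_F-b_G$, so $G$ is reachable.

Take a chain from $F$ to $G$ inside $W$, with $\ell+1$ distinct facets. List these facets in the order $(*)$. The first has $d$ vertices and each of the others adds a new vertex. Therefore
$$d+\ell\ \le\ |W|\ =\ d+|G\setminus F|.$$
No chain is shorter than $|G\setminus F|$, so $\ell=|G\setminus F|$.

**(c) ⇒ (d).** Let $G$ precede $F=F_k$, and take a chain $F\to H\to\cdots\to G$ of length $|G\setminus F|$, where possibly $H=G$. Every step must bring in a vertex of $G\setminus F$. Thus $H\setminus F=\{v\}$ with $v\in G\setminus F$.

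Since $H\subseteq F\cup G$, the facet $H$ would have no new vertex if it came after $F$. So $H$ precedes $F$, and $v\in L_k$. Hence each generator $x_{G\setminus F}$ of $L_k$ is divisible by a variable in $L_k$.

**(d) ⇒ (a).** Each quotient $I_k/I_{k-1}\cong(R/L_k)(-d)$ is resolved by a Koszul complex on variables, so its $\operatorname{Tor}_i(-,K)$ lies in degree $d+i$. By the long exact sequence of Tor, the same holds for $I=I_m$. ∎

**Remark 1 (Zheng's wording).** Zheng defines the distance between two facets as the length of the unique *irredundant* chain joining them, one having no proper subsequence that is a chain with the same ends. She requires this distance to be $|G\setminus F|$. A shortest chain is irredundant, so her condition is ours.

The uniqueness presupposed by her definition also follows from $(*)$; compare [ANQV, Lemma 4.4]. Form the bipartite graph joining each facet to its subsets of size $d-1$. On a cycle, the latest facet would be the union of its two neighbours, each contained in an earlier facet. This contradicts $(*)$, so the graph has no cycles. An irredundant chain, with the intersections of consecutive facets inserted, is a path in this graph, because any repetition would allow a shortcut. It is therefore determined by its ends.

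**Remark 2 (scope).** The family $bcd,\ abc,\ cde,\ bdf$ satisfies $(*)$ and has the intersection property. It is not a forest, since its last three facets have no leaf. So Theorem 1 covers more than trees. Condition $(*)$ cannot simply be dropped: the pentagon has the intersection property, but its edge ideal has no linear resolution.

## 3. Zheng's other results

This section is independent of Section 2. Let $H(R/I)$ be the Koszul homology of $R/I$ on all the variables. Write $e_v$ for the exterior generator with boundary $v$, and $e_B=\bigwedge_{v\in B}e_v$. Put
$$P_I(s,t)=\sum_{i,j}\beta_{i,i+j}(R/I)\,s^it^j .$$
Its degree in $s$ is $\operatorname{pd}R/I$, and its degree in $t$ is $\operatorname{reg}R/I$.

The next lemma is a form of [Z, Theorem 2.3]. Its numerical consequence also has a short proof by mapping cones [S]. We get the cycles and the numbers together by expanding in powers of one variable, a device also used in the proof of [N, Lemma 3.1].

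**Lemma 2.** *Let $R=S[x]$ with $S$ a polynomial ring. Let $J\subset S$ be a monomial ideal, let $u\in S$ be a monomial or zero, and put $I=(J,xu)$. Then $(z,w)\mapsto z+ue_x\wedge w$ induces an isomorphism*
$$H(S/J)\oplus H(S/(J:u))\ \cong\ H(R/I).$$

*Proof.* As an $S$-module,
$$R/I=S/J\ \oplus\ x\,S/(J,u)\ \oplus\ x^2S/(J,u)\ \oplus\cdots .$$
Multiplication by $x$ maps each summand onto the next. It is injective except on the first, where its kernel is $(J,u)/J\cong S/(J:u)$. So the inclusion
$$\big[\,((J,u)/J)\,e_x\xrightarrow{\,0\,}S/J\,\big]\ \subseteq\ \big[\,(R/I)\,e_x\xrightarrow{\,x\,}R/I\,\big]$$
is an isomorphism on homology. It remains so after tensoring over $S$ with the Koszul complex of $S$, a bounded complex of free modules. ∎

The case $u=0$ shows that unused variables can be ignored. For a monomial $u$, and in particular for $u=1$, we obtain
$$P_I=P_J+s\,t^{\deg u}P_{J:u},\qquad P_{(J,x)}=(1+s)P_J. \tag{1}$$

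### Monomial cycles

**Theorem 3** [Z, Proposition 2.9]. *If $\Delta$ is a forest, then $H(R/I)$ has a basis represented by monomial cycles $x_Ae_B$.*

*Proof.* As in [Z], induct on the number of facets. For $I=0$ the basis is $\{1\}$. Otherwise apply Lemma 2 with $xu=x_F$, where $x$ is a free vertex of $F$ and $J=I(\Delta\setminus\{F\})$.

The ideal $J:u$ is the facet ideal of the minimal sets among the $G\setminus F$ with $G\neq F$. These form a forest, because deleting the vertices of $F$ preserves the inclusions that define a leaf. So induction applies to both $J$ and $J:u$. Multiplication by $ue_x$ takes monomials to monomials, up to sign. ∎

### Forests of dimension one

An *induced matching* of a graph $\Gamma$ is a set of disjoint edges, no two of which are joined by an edge. Let $\nu(\Gamma)$ be the largest size of one. Write $N(y)$ for the set of neighbours of $y$.

**Theorem 4** [Z, 2.12, 2.13, 2.18]. *Let $I$ be the edge ideal of a graph $\Gamma$ without cycles. Then $\operatorname{reg}R/I=\nu(\Gamma)$. The algebra $H(R/I)$ is generated by the classes of the linear cycles $ye_B$ with $\emptyset\ne B\subseteq N(y)$. Consequently $\operatorname{reg}R/I$ is the largest number of factors, and $\operatorname{pd}R/I$ the largest homological degree, of a nonzero product of these classes.*

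The recursion below is that of [JK] and [HV1], and the comparison with $\nu$ is from [HV1, Corollary 3.11]. The only saving is that Lemma 2 replaces Eliahou–Kervaire splitting and gives the algebra generators at the same time.

*Proof.* Induct on the number of edges, the edgeless case being trivial. Let $x$ have the single neighbour $y$. Put $\Gamma'=\Gamma-x$ and $\Gamma''=\Gamma-y-N(y)$. Then
$$I(\Gamma'):y=I(\Gamma'')+(N(y)\setminus\{x\}).$$

Apply Lemma 2 with $u=y$, and then with $u=1$ for each variable in $N(y)\setminus\{x\}$. This gives a basis for $\Gamma$ consisting of a basis for $\Gamma'$ and the products $ye_B\wedge w$, where $x\in B\subseteq N(y)$ and $w$ runs through a basis for $\Gamma''$.

Generation by linear cycles follows. So does the recursion
$$r(\Gamma)=\max\{r(\Gamma'),\ 1+r(\Gamma'')\}$$
for the regularity $r$. The number $\nu$ obeys the same recursion, according as an induced matching omits or contains $xy$. ∎

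### Alternating sums

Let $d$ be the least size of a facet. The ideal $I$ has the *alternating sum property* if
$$P_I(-1,t)=1-t^{d-1}.$$
This says that $\sum_{i\ge1}(-1)^i\beta_{i,i+j}(R/I)$ is $-1$ on the lowest strand $j=d-1$ and is $0$ on all others. (Definition 4.1 of [Z] labels the lowest strand $d$; we follow the indexing of her Proposition 3.6.)

A complex, pure or not, is *connected in codimension one* if there is a chain from $F$ to $G$ whenever $|F|\ge|G|$. Zheng proved the alternating sum property for such trees [Z, Theorem 4.6]. The following argument needs no case distinction on dimensions, and it also gives a converse.

**Theorem 5.** *Let $\Delta$ be a forest and $E$ a facet of least size $d$. Then $I$ has the alternating sum property if and only if every facet has a chain to $E$.*

*Proof.* A forest with at least two facets has two facets with free vertices (compare [F2]). This is clear for two facets. Otherwise remove a leaf $F$ with joint $G$. By induction some $H\ne G$ has a free vertex in what remains. That vertex is not in $F$, since $F\cap H\subseteq G$.

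We may therefore choose the order $(*)$ with $F_1=E$. Iterating (1) gives
$$P_I(-1,t)=1-t^{d-1}-\sum_{k\ge2}t^{|F_k|-1}P_{L_k}(-1,t).$$
If $L_k$ contains a variable, then $P_{L_k}(-1,t)=0$ by (1). If it does not, then $P_{L_k}(-1,t)$ has constant term $1$. The lowest terms of the sum thus cannot cancel. So the property holds exactly when every $L_k$ with $k\ge2$ contains a variable, that is, when every $F_k\ne E$ has an arrow to an earlier facet.

If these arrows exist, following them leads from any facet to $E$. Conversely, take a shortest chain from $F_k\ne E$ to $E$. Suppose its latest facet $F$ is interior, say $H\to F\to G$. Then $F\setminus H$ consists of the new vertex of $F$, which is not in $G$. Hence $G\setminus H\subseteq G\setminus F$, and $H\to G$ is a shortcut. So the latest facet is $F_k$, and the first arrow of the chain points to an earlier facet. ∎
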